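# Exact crossover from symmetry memory to thermalization in random matrices with weakly broken $\mathbb Z_2$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conserved $\mathbb Z_2$ charge enters the equilibrium ensemble, whereas a strongly broken one drops out. We solve the crossover between these limits for $N\times N$ random symmetric centrosymmetric (SC) matrices with a symmetry-breaking perturbation of relative strength $\varepsilon$. For every bounded observable, initial state and coupling strength, we prove that the equilibrium value is given by a generalized Gibbs ensemble that retains a fraction $\mathcal Q$ of the initial parity. This fraction is self-averaging and is an explicit function of $N\varepsilon^2$. It vanishes if and only if $N\varepsilon^2\to\infty$. The main step is the exact distribution of the eigenstate parity for two critically coupled real symmetric matrices, which we derive rigorously throughout the bulk of the spectrum. The same function fixes the saturation values of the survival and transfer probabilities.

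## I. Introduction

An isolated chaotic system is expected to forget everything about its initial state except the conserved quantities. The eigenstate thermalization hypothesis [1] explains this, and it is a theorem for Wigner matrices [2]. Random SC matrices, which commute with the exchange operator $\mathsf J$, are a minimal setting with one additional charge. Das [3] found numerically, for three observables and a family of initial states, that they equilibrate to a Gibbs ensemble with a Lagrange multiplier for $\mathsf J$. Equilibration in the deformed ensemble [4], where the symmetry is only approximate, was proposed there as a further problem.

Breaking the symmetry couples two blocks from the Gaussian orthogonal ensemble (GOE). Such models also describe isospin mixing [5], coupled elastic bodies [6] and partial transport barriers [7]. For Wigner blocks with a deterministic coupling, Stone, Yang and Yin [8] proved localization and equipartition of eigenstates when the coupling lies a power of $N$ below or above its critical value. They left the critical window open.

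The critical results closest to ours concern complex matrices. Tschersich and Efetov [9] treated two coupled unitary systems by supersymmetry, at a physical level of rigor. Disertori and Fyodorov [10] solved two coupled complex Ginibre matrices at the spectral origin, and noted that the Hermitian calculation had not been made rigorous. Ghosal and Remy [11] constructed the critical law of complex band matrices. Related two-site integrals, including orthogonal ones, occur in the nonrigorous $\sigma$ model of granular metals [12]. We know of no earlier proof of a critical law for two real symmetric blocks.

In this work, we prove that the equilibrium value of any bounded observable is

$$
\langle\mathsf O\rangle_{\rm DE}=\operatorname{tr}\mathsf O+\mathcal Q(N\varepsilon^2/2)\,\langle\mathsf J\rangle\operatorname{tr}(\mathsf{OJ})+o(1). \tag{1}
$$

Here $\operatorname{tr}=N^{-1}\operatorname{Tr}$, $\langle \mathsf J\rangle$ is the initial parity, and $\mathcal Q$ is given in Eq. (6). The error vanishes in mean square, uniformly in the observable, the state and $\varepsilon\in[0,1]$. The endpoint $\varepsilon=0$ proves the thermalization observed in Ref. [3].

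We use the Kac–Rice approach to eigenvectors, following Refs. [10,13,14], and the known duality for characteristic polynomials [15]. For real matrices the Kac–Rice Jacobian is an absolute value of a determinant. We turn it into a square by a second change of variables. All integrands stay positive, so their pointwise limits suffice.

Section II defines the ensemble and derives the parity statistics. Section III treats the survival and transfer probabilities, Sec. IV proves Eq. (1), and Sec. V concludes.

## II. Deformed symmetric centrosymmetric matrix

Let $N=2n$ and $\mathsf J_{ij}=\delta_{j,i'}$ with $i'=N+1-i$. Let $H_{\rm GOE}$ have variance 1 off the diagonal and 2 on it. We consider

$$
H=\frac{1+\varepsilon}{2}H_{\rm GOE}+\frac{1-\varepsilon}{2}\,\mathsf JH_{\rm GOE}\mathsf J\;\cong\;\begin{pmatrix}H_+&\varepsilon W\\ \varepsilon W^T&H_-\end{pmatrix},\qquad \lambda=n\varepsilon^2 . \tag{2}
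$$

The second form is in the eigenbasis of $\mathsf J$. The $n\times n$ blocks are independent, $H_\pm$ are GOE matrices, and $W$ has standard Gaussian entries. Thus $\varepsilon=0$ is the SC ensemble, normalized so that both sectors are exactly GOE, and $\varepsilon=1$ is the GOE. The law of $H$ is invariant under the sector rotations $O(n)\times O(n)$.

For the eigenpairs $(E_k,\Phi_k)$, define

$$
q_k=\langle\Phi_k|\mathsf J|\Phi_k\rangle=-\tanh\frac{\theta_k}{2},\qquad Q(H)=\frac1N\sum_kq_k^2 . \tag{3}
$$

We write $x=E/\sqrt n$, $\varrho=\sqrt{1-x^2/4}$ and $\gamma=\lambda\varrho^2$. With the modified Bessel functions $K_0,K_1$, set

$$
\mathcal K_\gamma=s_\gamma K_1+c_\gamma K_0,\qquad s_\gamma=\sinh2\gamma,\qquad c_\gamma=\cosh2\gamma-\frac{\sinh2\gamma}{2\gamma}, \tag{4}
$$

$$
f_\gamma(\theta)=-\sqrt{\frac{\gamma}{2\pi^3}}\,\cosh\frac\theta2\int_\gamma^\infty\frac{dz}{\sqrt{z-\gamma}}\;\partial_z\!\left[\sqrt z\,e^{-z\cosh\theta}\,\mathcal K_\gamma(z)\right], \tag{5}
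$$

$$
\begin{aligned}
M(\gamma)&=1+\sqrt{\frac{2\gamma}{\pi}}\int_\gamma^\infty\frac{dz}{\sqrt{z-\gamma}}\;\partial_z\!\left[\sqrt z\,e^{z}\operatorname{erfc}(\sqrt{2z})\,\mathcal K_\gamma(z)\right],\\
\mathcal Q(\lambda)&=\frac1\pi\int_{-2}^2\varrho\,M(\lambda\varrho^2)\,dx,\qquad \mathcal Q(0)=1 .
\end{aligned} \tag{6}
$$

**Theorem 1.** Choose an eigenpair of $H$ uniformly at random.

(a) Let $n\ge2$, $0<\varepsilon\le1$ and $\gamma_n=\varepsilon^2[n-1-(1-\varepsilon^2)E^2/4]$. With an absolute constant $C$,

$$
\mathbb E[q^2\mid E]\le \frac C{\gamma_n}\quad(\gamma_n>0),\qquad \mathbb E[1-q^2\mid E]\le C\sqrt\lambda\quad(|E|\le3\sqrt n). \tag{7}
$$

(b) If $n\varepsilon^2\to\lambda\in(0,\infty)$, the joint density of $(x,\theta)$ converges in $L^1$ to $(\varrho/\pi)f_\gamma(\theta)\mathbf 1_{|x|<2}$. The mean of $q^2$ under $f_\gamma$ is $M(\gamma)$.

(c) As $n\to\infty$, $\ \sup_{0\le\varepsilon\le1}\mathbb E\,|Q(H)-\mathcal Q(n\varepsilon^2)|^2\to0$.

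The function $\mathcal Q$ is continuous, lies strictly between 0 and 1 for $\lambda>0$, and satisfies

$$
1-\mathcal Q\sim\frac{8}{3\pi}\sqrt{\frac{8\lambda}{\pi}}\quad(\lambda\to0),\qquad \mathcal Q\sim\frac1{2\lambda}\quad(\lambda\to\infty). \tag{8}
$$

The rest of this section proves these statements.

### A. Joint density of energy and parity

For $\varepsilon>0$, the Gaussian field $(H-E)\Phi$ has a nondegenerate law at each point, and the spectrum is almost surely simple. The Kac–Rice formula [16] therefore applies. The intensity of eigenpairs is the density of $(H-E)\Phi$ at zero, times the conditional mean of the absolute determinant of $H-E$ on $\Phi^\perp$. This counts $\pm\Phi$ separately. A nonnegative rotation-invariant weight, depending on $H$, may be inserted in the conditional mean.

Introduce

$$
p_\pm=\frac{1\pm q}2,\qquad \tau=e^{\theta/2}=\sqrt{\frac{p_-}{p_+}},\qquad \ell=\sqrt{p_+p_-},\qquad \sigma_\pm=p_\pm+\varepsilon^2p_\mp . \tag{9}
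$$

By invariance take $\Phi=\sqrt{p_+}\,e_++\sqrt{p_-}\,e_-$, with $e_\pm$ a basis vector of sector $\pm$. Let $H'$ be $H$ with these two directions deleted. It is independent of the constraint $H\Phi=E\Phi$.

Write $\langle e_+|H|e_-\rangle=\varepsilon w$. The constraint fixes the two diagonal entries at $E-\varepsilon w\tau^{\pm1}$, with Jacobian $1/\ell$. On the other $n-1$ sites of sector $\pm$, the components of $H\Phi$ are independent with variance $\sigma_\pm$.

Given that these components vanish, the vector $\sqrt{p_-}\,e_+-\sqrt{p_+}\,e_-$ couples to those sites through $\varepsilon\eta/\sqrt\ell$. Here $\eta$ has independent centered Gaussian components of variance $\ell/\sigma_\pm$. The diagonal element of $H-E$ on that vector is $-\varepsilon w/\ell$.

The surface element is $\frac12\ell^nd\theta$ times those of two spheres $S^{n-1}$. With $\kappa_n=2^{1-n/2}/\Gamma(n/2)$, the Schur complement gives the intensity

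$$
\rho(E,\theta)=\frac{\varepsilon\kappa_n^2}{8\ell}\left(\frac{\ell^2}{\sigma_+\sigma_-}\right)^{\frac{n-1}2}\mathbb E\Big[e^{-\frac14\sum_\pm(E-\varepsilon w\tau^{\pm1})^2}\,|\det(H'-E)|\,\big|w+\varepsilon\eta^T(H'-E)^{-1}\eta\big|\Big], \tag{10}
$$

where $w$ is a standard Gaussian variable.

Now substitute $\varepsilon\eta=(H'-E)z$ at fixed $H'$. The Jacobian supplies a second factor $|\det(H'-E)|$, and the last factor in Eq. (10) becomes $|w+\eta\cdot z|$. Averaging over $H'$ amounts to conditioning on $(H'-E)z=\varepsilon\eta$ and multiplying by the density of this constraint.

Rotate $z$ to $z_+e'_++z_-e'_-$ with $z_\pm>0$, and put

$$
\alpha=\tau z_+^2,\qquad \beta=z_-^2/\tau,\qquad y_\pm=z_\pm\langle e'_\pm|\eta\rangle,\qquad y_0=-z_+z_-\langle e'_+|H|e'_-\rangle/\varepsilon .
$$

At fixed $y$, the conditioned matrix $H'-E$ has the bordered form

$$
\mathcal H=\begin{pmatrix}\varepsilon h&\varepsilon\Xi^T\\ \varepsilon\Xi&H^{(m)}-E\end{pmatrix},\qquad m=n-2 . \tag{11}
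$$

Here $H^{(m)}$ is the ensemble (2) with sector dimension $m$. It is independent of the $2m\times2$ matrix $\Xi$, whose rows are independent centered Gaussian vectors with covariance $\mathcal C^\pm$ in sector $\pm$.

Let $D=\operatorname{diag}(z_+,z_-)$ and $d=(1,-1)^T$. In sector $+$, a row of $\Xi D$ equals $(\eta_i-z_-Y_i,\ z_-Y_i)$, where $Y_i=\langle i|H|e'_-\rangle/\varepsilon$. The conditional law of $(\eta_i,Y_i)$ tends to its unconditioned law as $\varepsilon\to0$. Sector $-$ is analogous, so

$$
\begin{gathered}
DhD=\operatorname{diag}(y_+,y_-)+y_0\,dd^T,\\
D\mathcal C^+D\to\tau\,[\operatorname{diag}(1,0)+\beta\,dd^T],\qquad D\mathcal C^-D\to\tau^{-1}[\operatorname{diag}(0,1)+\alpha\,dd^T].
\end{gathered} \tag{12}
$$

The radial integration over $z$ and the density of the second constraint contribute $\kappa_{n-1}^2\,d\alpha\,d\beta/(8\alpha\beta)$, apart from the factors displayed next. The probability density of $(x,\theta)$ is therefore exactly

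$$
\mathcal P_n(x,\theta)=\frac{\varepsilon\kappa_n^2\kappa_{n-1}^2}{128\sqrt n\,\ell}\int_0^\infty\!\!\!\int_0^\infty\frac{d\alpha\,d\beta}{\alpha\beta}\;\mathcal D\;\mathbb E\Big[e^{-\mathcal S/4}\,|w+y_++y_-|\,{\det}^2\mathcal H\Big], \tag{13}
$$

$$
\mathcal D=\left(\frac{\ell^2}{\sigma_+\sigma_-}\right)^{\frac{n-1}{2}}\prod_\pm\left[1+\varepsilon^2\,\frac{z_\mp^2+\ell/\sigma_\pm}{z_\pm^2}\right]^{-\frac{n-2}2}.
$$

Here $\mathcal S$ is the sum of the squares of the four diagonal entries $E-\varepsilon w\tau^{\pm1}$ and $E+\varepsilon(y_\pm+y_0)/z_\pm^2$. The variables $w,y_+,y_-,y_0$ are independent centered Gaussians. Their variances tend to $1,\alpha,\beta,\alpha\beta$ as $\varepsilon\to0$.

### B. Strong and weak coupling

Here we prove Theorem 1(a). Let $\zeta=1+\varepsilon^2-(1-\varepsilon^2)q^2$, and let $\|X\|_*=\mathbb E\big[|\det(H'-E)|\,|X|\big]$. Define $\mathcal G_{ab}=g_a^T(H'-E)^{-1}g_b$, where $g_\pm$ are independent standard Gaussian vectors in the two sectors.

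Completing the square in $w$ in Eq. (10) shows that the density of $q$ at fixed $E$ is proportional to

$$
\frac{e^{V}F(q)}{\sqrt{\zeta(1-q^2)}},\qquad V=\frac{n-1}{2}\ln\frac{\ell^2}{\sigma_+\sigma_-}+\frac{\varepsilon^2E^2}{2\zeta}, \tag{14}
$$

$$
F=\left\|\varepsilon\Big(\frac{2E}{\zeta}+\frac{\mathcal G_{++}}{\sigma_+}+\frac{\mathcal G_{--}}{\sigma_-}\Big)+\frac{2w}{\sqrt\zeta}+\frac{2\varepsilon\,\mathcal G_{+-}}{\sqrt{\sigma_+\sigma_-}}\right\|_* .
$$

The symmetries $w\to-w$ and $g_-\to-g_-$ show that $F$ is at least the norm of each of its three summands. Hence $F$ is within a factor 3 of the sum of those norms.

*Strong coupling.* We may assume $\gamma_n\ge16$. With $t=\cosh\theta$, we have $\sigma_+\sigma_-/\ell^2=1+\varepsilon^4+2\varepsilon^2t$ and $1/\zeta=(1+t)/[2(1+\varepsilon^2t)]$. Since $(1+\varepsilon^2t)^2\ge1+\varepsilon^4+2\varepsilon^2t$,

$$
\frac{dV}{dt}\le-\frac{\gamma_n}{1+\varepsilon^4+2\varepsilon^2t}\le-\frac{\gamma_n}{2(1+t)} .
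$$

As $1+t=2/(1-q^2)$, the function $e^V(1-q^2)^{-\gamma_n/2}$ decreases with $|q|$.

Multiplied by $\zeta\sigma_+\sigma_-$, the first summand in $F$ is a cubic polynomial in $q$. Every cubic $P$ satisfies

$$
|P(q)|\le C\,(|q|/\delta)^3\,\delta^{-1}\int_{-\delta}^\delta|P|\qquad(|q|\ge\delta).
$$

Take $\delta=\gamma_n^{-1/2}\le1/4$. On $[-\delta,\delta]$, the quantities $\zeta$ and $\sigma_\pm$ are bounded above and below. Everywhere, $\zeta\ge1-q^2$ and $4\sigma_+\sigma_-\ge1-q^2$. The mass of $[-\delta,\delta]$ is at most one, so for $|q|\ge\delta$ the normalized density is at most

$$
C\delta^{-1}(|q|/\delta)^3(1-q^2)^{\gamma_n/2-3}\le C\delta^{-1}(|q|/\delta)^3e^{-q^2/(4\delta^2)} .
$$

Integration gives the first bound in Eq. (7).

*Weak coupling.* We may assume $\lambda\le1/4$. Put $s=1-q^2$. For $s\ge\lambda$, $V$ is bounded, $\zeta\asymp s$ and $\sigma_\pm\asymp p_\pm$, where $\asymp$ means equality up to absolute constants. The first summand in $F$ equals

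$$
\varepsilon\sum_\pm\frac{\mathcal G_{\pm\pm}+E/2}{\sigma_\pm}+\frac{\varepsilon^3(1-\varepsilon^2)Eq^2}{\zeta\sigma_+\sigma_-} .
$$

The last term is $O(s^{-1/2})$, so it is controlled by the $w$ term in $F$. The two numerators in the sum have the same norm $X$, by exchange of the sectors. The norm of the first term is thus at most $C\varepsilon X/s$. It is at least $\varepsilon X|\sigma_+^{-1}-\sigma_-^{-1}|$, which is $\asymp\varepsilon X/s$ for $s\le1/2$.

The normalized density is consequently at most $C(A_1s^{-3/2}+A_2s^{-2})$ on $s\ge\lambda$, for some $A_1,A_2\ge0$ independent of $q$. A matching lower bound holds on $\lambda\le s\le2\lambda$. That region has mass at most one, so $A_1\le C\sqrt\lambda$ and $A_2\le C\lambda$. Therefore

$$
\mathbb E[s\mid E]\le\lambda+C\sqrt\lambda\int_{-1}^1 s^{-1/2}\,dq\le C\sqrt\lambda .
$$

### C. Averages of bordered determinants

In Secs. II C–E we assume $n\varepsilon^2\to\lambda\in(0,\infty)$ and write $\mu=\sqrt\lambda\,x/2$, so that $\gamma=\lambda-\mu^2$.

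Let $\Omega$ be a symplectic form with $\operatorname{Pf}\Omega=1$. Call $Z$ *self-dual* if $\Omega Z$ is antisymmetric, and set $\operatorname{pf}Z=\operatorname{Pf}(\Omega Z)$, so that $(\operatorname{pf}Z)^2=\det Z$. The Hermitian self-dual $4\times4$ matrices are spanned by the identity and five anticommuting involutions $\Gamma_1,\dots,\Gamma_5$.

**Lemma.** Fix $n-m$ and $|x|<2$. Put $d_m=\frac43\varrho^3n^{m+2}e^{E^2/2-n}$.

(i) If $h$ and $\mathcal C^\pm$ in Eq. (11) converge, then

$$
\mathbb E\,{\det}^2\mathcal H=\varepsilon^4d_m^2\,[\Upsilon+o(1)], \tag{15}
$$

$$
\Upsilon=\Big\langle e^{2\gamma\,\mathbf n_+\cdot\mathbf n_--2\mu^2}\operatorname{pf}\Big[(h+\mu\mathcal C^++\mu\mathcal C^-)\otimes1+i\sqrt\gamma\sum_\pm\mathcal C^\pm\otimes\mathbf n_\pm\!\cdot\Gamma\Big]\Big\rangle . \tag{16}
$$

The bracket averages over independent uniform unit vectors $\mathbf n_\pm\in\mathbb R^5$.

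(ii) Let $\mathcal H_1,\mathcal H_2$ be two such matrices at $x_1\ne x_2$, with the same $H^{(m)}$ and independent borders. Enlarge $\mathcal H_1$ by four extra sites with the following properties:

- Their mutual block is deterministic and equals $(E_2-E_1)1+O(\varepsilon)$.
- Their couplings to the border of $\mathcal H_1$ are $\varepsilon$ times independent Gaussians of bounded variance.
- Their couplings to the bulk are $\varepsilon$ times centered Gaussian rows of the same type as those of $\Xi$. These may be correlated row by row with $\Xi_2$, but are independent of $\Xi_1$ and $H^{(m)}$.

Then

$$
\mathbb E\,[{\det}^2\mathcal H_1\,{\det}^2\mathcal H_2]=\varepsilon^8\,d_{m+2}(x_1)^2\,d_m(x_2)^2\,[\Upsilon_1\Upsilon_2+o(1)] . \tag{17}
$$

*Proof.* Give each site four Grassmann components per determinant, and write $(\psi,\chi)=\psi^T\Omega\chi$. A squared determinant is the integral of $\exp\frac12\sum\mathcal H_{ij}(\psi_i,\psi_j)$. We denote bulk variables by $\psi_i$ and all others by $\chi_j$.

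Let $T_l$ be a basis of the Hermitian self-dual matrices with $\operatorname{Tr}T_lT_{l'}=4\delta_{ll'}$. Their size is 4 in case (i) and 8 in case (ii). Expanding $\psi\psi^T\Omega$ in this basis gives

$$
(\psi,\chi)(\psi,\chi')=-\tfrac14\sum_l(\psi,T_l\psi)(\chi,T_l\chi') .
$$

The bulk average is $\exp\frac14\sum S_{ij}(\psi_i,\psi_j)^2$, with $S_{ij}=1$ within a sector and $\varepsilon^2$ between sectors. Decouple it with Gaussian matrices $Y_\pm=\sum_lY_\pm^lT_l$, where each pair $(Y_+^l,Y_-^l)$ has variances $1/2$ and covariance $\varepsilon^2/2$. The average over the couplings to the bulk is quadratic in each $\psi_i$. Integrating out the $\psi_i$ leaves exactly

$$
\mathbb E_Y\prod_\pm\operatorname{pf}\big(iY_\pm-\sqrt n\,\mathbf x-\varepsilon^2B_\pm\big)^m,\qquad B_\pm=\tfrac14\sum_{l,j,j'}\mathcal C^\pm_{jj'}(\chi_j,T_l\chi_{j'})\,T_l . \tag{18}
$$

Here $\mathbf x$ is $x1_4$ or $x_11_4\oplus x_21_4$. In case (ii), $\mathcal C^\pm$ denotes the covariance of all couplings to one bulk site.

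Shift the contour to $Y_\pm=\sqrt n\,(X_\pm-i\mathbf x/2)$ with $X_\pm$ Hermitian, and put $Z_\pm=iX_\pm-\mathbf x/2$. Rescale the border variables by $\varepsilon^{-1/2}$, which gives $\varepsilon^4$ per determinant. Rescale the variables of the extra sites by $n^{-1/4}$.

The nilpotent shift of $Z_\pm$ is now $O(1/n)$. Each Grassmann coefficient is thus $\prod_\pm(\operatorname{pf}Z_\pm)^{m-m_0}$, with $m_0$ fixed, times a polynomial of bounded degree with convergent coefficients. Where $G_\pm=Z_\pm^{-1}$ exists, the shift produces the limiting factor

$$
\exp\Big[-\tfrac{\sqrt\lambda}2\sum_\pm\sum_{jj'}\mathcal C^\pm_{jj'}(\chi_j,G_\pm\chi_{j'})\Big], \tag{19}
$$

with $j,j'$ running over border sites only. Every term involving an extra site vanishes in the limit, except its diagonal entry. These entries give $(E_1-E_2)^8$ in total. The correlation between $Y_+$ and $Y_-$ gives the factor $\exp\frac\lambda2\operatorname{Tr}[(X_+-i\mathbf x/2)(X_--i\mathbf x/2)]$.

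Apart from these amplitudes, the two sectors have separate Laplace weights $[\operatorname{pf}Z\;e^{-\operatorname{Tr}(X-i\mathbf x/2)^2/4}]^n$. The modulus of this weight is proportional to $[\det(ZZ^\dagger)\,e^{-\operatorname{Tr}ZZ^\dagger}]^{n/4}$. It is maximal exactly when $Z$ is unitary, that is, when $[X,\mathbf x]=0$ and $X^2=1-\mathbf x^2/4$.

For each energy, the maxima form the sphere $X=\varrho\,\mathbf n\cdot\Gamma$ and two isolated points $X=\pm\varrho$. They are stationary points of the full exponent, whose quadratic part is

$$
-\frac n4\big[\operatorname{Tr}(\delta X)^2-\operatorname{Tr}(G\,\delta X)^2\big].
$$

The eigenvalues $G_a=-x/2\pm i\varrho$ are doubly degenerate and have modulus one. A mode joining $G_a$ and $G_b$ has coefficient $1-G_aG_b$. Its real part is positive except along the spheres.

Laplace's method therefore applies, and the isolated points are suppressed by $n^{-2}$. For one energy, the sphere contributes $\frac83n^2\varrho^4$ in the Gaussian normalization. The two normal modes contribute $|1-G_a^2|^{-1}=1/(2\varrho)$. The saddle value is $n^me^{E^2/2-n}$, and the product of these three factors is $d_m$.

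On the sphere, $G=-x/2-i\varrho\,\mathbf n\cdot\Gamma$. Integrating Eq. (19) together with $\exp\frac12\sum h_{jj'}(\chi_j,\chi_{j'})$ gives Eq. (16).

For two energies, the amplitudes factorize on the saddle manifold. Each sector has 16 further modes, four for each pair $(G_a,G_b)$ belonging to different energies. They give $\prod(1-G_aG_b)^{-2}=(x_1-x_2)^{-4}$. The two sectors thus cancel $(E_1-E_2)^8$ up to a factor $n^4$, and $n^4d_m^2=d_{m+2}^2$. ∎

### D. The critical window

We now take the limit of the integrand in Eq. (13) at fixed $x,\theta,\alpha,\beta,w,y$. Put $\nu=1+\alpha+\beta$ and $A=\nu(\tau^2/\alpha+\tau^{-2}/\beta)$. Then $\mathcal D\to e^{-\lambda A/2}$ and

$$
e^{E^2-\mathcal S/4}\to\exp\mu\Big[w(\tau+\tau^{-1})-\frac{\tau(y_++y_0)}{\alpha}-\frac{y_-+y_0}{\tau\beta}\Big].
$$

This tilt multiplies the Gaussian measure by $e^{\mu^2(A+4)/2}$. It moves the means of $w,y_\pm,y_0$ to $\mu(\tau+\tau^{-1})$, $-\mu\tau^{\pm1}$ and $-\mu(\tau\beta+\alpha/\tau)$. These shifts cancel in $w+y_++y_-$. By Eq. (12), they also cancel $\mu(\mathcal C^++\mathcal C^-)$ in Eq. (16). The remaining exponential factors combine to $e^{-\gamma A/2}$, so we may use centered variables again.

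Let $a=\gamma\tau^2$ and $b=\gamma\tau^{-2}$. Define the six-vectors $\mathbf m_j=(y_j,\mathbf v_j)$, with

$$
\mathbf v_+=\sqrt a\,\mathbf n_+,\qquad \mathbf v_-=\sqrt b\,\mathbf n_-,\qquad \mathbf v_0=\beta\mathbf v_++\alpha\mathbf v_- .
$$

Congruence by $D$ multiplies the Pfaffian in Eq. (16) by $(\alpha\beta)^2$. It turns the matrix into $\operatorname{diag}(L_+,L_-)+dd^T\otimes L_0$, where $L_j=y_j+i\mathbf v_j\cdot\Gamma$. The determinant of this matrix is $\prod_j\det L_j\,\det(\sum_jL_j^{-1})$, and $\operatorname{pf}L_j=|\mathbf m_j|^2$. Fixing the sign at $L_0=0$, its Pfaffian is

$$
\Pi=|\mathbf m_+|^2|\mathbf m_-|^2+|\mathbf m_0|^2|\mathbf m_++\mathbf m_-|^2+2\,\mathbf m_0\cdot\big(|\mathbf m_+|^2\mathbf m_-+|\mathbf m_-|^2\mathbf m_+\big).
$$

The cosine $c=\mathbf n_+\cdot\mathbf n_-$ has density $\frac34(1-c^2)$. Write $g=\gamma c$, and let a bar denote the normalized average with weight $(1-c^2)e^{2\gamma c}$. Elementary integration gives

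$$
\int_{-1}^1(1-c^2)e^{2\gamma c}dc=\frac{c_\gamma}{\gamma^2},\qquad 2\bar g+3=\frac{2\gamma s_\gamma}{c_\gamma},\qquad \overline{g^2}=ab-2\bar g . \tag{20}
$$

The factor $|w+y_++y_-|$ has mean $\sqrt{2\nu/\pi}$. Under the normalized Gaussian measure weighted by this factor, integration by parts gives

$$
\begin{gathered}
\langle y_+^2\rangle=\alpha+\frac{\alpha^2}\nu,\qquad \langle y_-^2\rangle=\beta+\frac{\beta^2}\nu,\qquad \langle(y_++y_-)^2\rangle=\alpha+\beta+\frac{(\alpha+\beta)^2}{\nu},\\
\langle y_+^2y_-^2\rangle=\alpha\beta\Big(1+\frac{\alpha+\beta}\nu-\frac{\alpha\beta}{\nu^2}\Big).
\end{gathered}
$$

Averaging also over $y_0$, we have

$$
\begin{aligned}
\langle\Pi\rangle={}&\langle(y_+^2+a)(y_-^2+b)\rangle+\big[\alpha\beta(1+2g)+a\beta^2+b\alpha^2\big]\big[\langle(y_++y_-)^2\rangle+a+b+2g\big]\\
&+2(\langle y_+^2\rangle+a)(\beta g+\alpha b)+2(\langle y_-^2\rangle+b)(\beta a+\alpha g).
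\end{aligned}
$$

The duplication and Stirling formulas give $\kappa_n\kappa_{n-1}d_{n-2}e^{-E^2/2}\sim4\varrho^3n^{3/2}/(3\pi)$. The integral of the limiting integrand is therefore

$$
\mathcal P(x,\theta)=\frac\varrho\pi\,\frac{\sqrt\gamma\,c_\gamma}{48\pi}\sqrt{\frac2\pi}\,\cosh\frac\theta2\;I,\qquad I=\iint\frac{d\alpha\,d\beta}{(\alpha\beta)^3}\,\sqrt\nu\,e^{-\gamma A/2}\,\overline{\langle\Pi\rangle}. \tag{21}
$$

*Evaluation of $I$.* Set $u=\alpha/\nu$, $v=\beta/\nu$ and $r=1-u-v$, and define

$$
[\![\phi]\!]=\iint_{u,v,r>0}\phi\;e^{-a/(2u)-b/(2v)}\,\frac{du\,dv}{u^2v^2}.
$$

Substituting the moments above and Eq. (20) gives $I=[\![r^{-1/2}\Pi_*]\!]$, where

$$
\begin{aligned}
\Pi_*={}&2-r-ruv+\frac au(r+2v-2ruv)+\frac bv(r+2u-2ruv)\\
&+r\Big[\frac{a^2v}{u}+\frac{b^2u}{v}+ab\Big(2+\frac1{uv}\Big)\Big]+2\bar g\Big[2-3r+r\Big(\frac au+\frac bv\Big)\Big].
\end{aligned}
$$

Integration by parts gives $[\![a\phi]\!]=[\![-2u^2\partial_u\phi]\!]$, and likewise for $b$ and $v$. We apply this with $r^{-1/2}$ replaced by a large power of $r$ and then continue analytically in the exponent. Integrals containing $r^{-3/2}$ are thus finite parts. The terms of $r^{-1/2}\Pi_*$ transform as follows:

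- Those with $a$ and $a^2$ give $(u+4v-2u^2v)r^{-1/2}+2r^{1/2}-uv(2+u^2)r^{-3/2}$.
- Those with $b$ and $b^2$ give the same with $u\leftrightarrow v$.
- The $ab$ term gives $2(u+v)r^{-1/2}+4r^{1/2}-uv(1+2uv)r^{-3/2}$.
- The $\bar g$ term gives $6\bar g\,r^{-1/2}$.

Adding $(2-r-ruv)r^{-1/2}$ and using $u+v+r=1$, we find

$$
I=(6\bar g+9)\,[\![r^{-1/2}]\!]-6\,[\![uv\,r^{-3/2}]\!]. \tag{22}
$$

Now put $1/u=s(1+e^{\varphi-\theta})$ and $1/v=s(1+e^{\theta-\varphi})$. Then $r=1-1/s$, the exponent is $-\gamma s(\cosh\theta+\cosh\varphi)$, and the measure is $2s[1+\cosh(\varphi-\theta)]\,ds\,d\varphi$. Integrate over $\varphi$ and use $(zK_1)'=-zK_0$. With one integration by parts in the second term,

$$
[\![r^{-1/2}]\!]=-\frac4\gamma\,\mathcal T[K_1],\qquad [\![uv\,r^{-3/2}]\!]=4\,\mathcal T[K_0],
$$

where

$$
\mathcal T[K]=\int_1^\infty\sqrt{\frac s{s-1}}\;\partial_s\big[s\,e^{-\gamma s\cosh\theta}K(\gamma s)\big]ds=\int_1^\infty\frac{\partial_s\big[\sqrt s\,e^{-\gamma s\cosh\theta}K(\gamma s)\big]}{\sqrt{s-1}}\,ds .
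$$

The last two integrands differ by a total derivative with vanishing boundary values. By Eq. (20), $I=-24\,\mathcal T[\mathcal K_\gamma]/c_\gamma$. Hence $\mathcal P=(\varrho/\pi)f_\gamma$.

*Convergence.* Fatou's lemma gives $\liminf\mathcal P_n\ge\mathcal P$. To see that no mass is lost, use

$$
\int\cosh\tfrac\theta2\,e^{-z\cosh\theta}d\theta=\sqrt{\frac{2\pi}z}\,e^{-z},\qquad e^{-z}K_j(z)=\int_2^\infty\frac{(t-1)^je^{-zt}}{\sqrt{t(t-2)}}\,dt\quad(j=0,1).
$$

These identities yield

$$
\int f_\gamma\,d\theta=\sqrt{\frac\gamma\pi}\int_2^\infty\frac{c_\gamma+(t-1)s_\gamma}{\sqrt{t-2}}\,e^{-\gamma t}dt=e^{-2\gamma}\Big(c_\gamma+s_\gamma+\frac{s_\gamma}{2\gamma}\Big)=1 .
$$

So $\mathcal P$, extended by zero to $|x|\ge2$, is a probability density. Dominated convergence gives $\int|\mathcal P_n-\mathcal P|=2\int(\mathcal P-\mathcal P_n)_+\to0$.

The formula for $M$ follows from $1-q^2=\operatorname{sech}^2(\theta/2)$ and $\int\operatorname{sech}\frac\theta2\,e^{-z\cosh\theta}d\theta=2\pi e^z\operatorname{erfc}\sqrt{2z}$. This proves Theorem 1(b), and in particular $\mathbb EQ\to\mathcal Q(\lambda)$.

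*Limits.* Put $z=\gamma s$ in Eq. (6). As $\gamma\to0$, the derivative $\partial_s[\sqrt s\,e^{\gamma s}\operatorname{erfc}(\sqrt{2\gamma s})\mathcal K_\gamma(\gamma s)]$ tends to $-s^{-3/2}$ and is bounded by $Cs^{-3/2}$. Thus $1-M\sim\sqrt{8\gamma/\pi}$.

As $\gamma\to\infty$, the expansions of $K_0$ and $K_1$ give, uniformly in $\theta$,

$$
f_\gamma=\sqrt{\frac{\gamma}{2\pi}}\cosh^2\frac\theta2\;e^{-\gamma(\cosh\theta-1)}\,[1+O(1/\gamma)] .
$$

Thus $M\sim1/(4\gamma)$. Dominated convergence in $x$ yields Eq. (8).

### E. Self-averaging

To bound the variance of $Q$, we compare it with the smoothed quantity

$$
Q_T(H)=\frac1N\sum_{k,l}|\langle\Phi_k|\mathsf J|\Phi_l\rangle|^2e^{-nT^2(E_k-E_l)^2/2},\qquad Q\le Q_T\le1 .
$$

This is the average of $\operatorname{tr}(\mathsf Je^{iHt}\mathsf Je^{-iHt})$ over a centered Gaussian time of variance $nT^2$. Duhamel's formula gives

$$
|Q_T(H)-Q_T(\tilde H)|\le CTn^{-1/2}\,\|H-\tilde H\|_1 , \tag{23}
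$$

where $\|\cdot\|_1$ is the trace norm.

We also use the Minami estimate of Ref. [17], Theorem 3, applied conditionally on $W$. It states that the number $\mathcal N$ of eigenvalues of $H/\sqrt n$ in an interval $\mathcal I$ satisfies $\mathbb E\,\mathcal N(\mathcal N-1)\le(Cn|\mathcal I|)^2$.

Cover $[-3,3]$ by half-overlapping intervals of length $2\delta/n$. The expected fraction of levels with a neighbor within $\delta/n$ is then at most $C\delta+o(1)$. Each row of the matrix $|\langle\Phi_k|\mathsf J|\Phi_l\rangle|^2$ sums to one, so

$$
\limsup_{n}\mathbb E(Q_T-Q)\le C\delta+e^{-T^2\delta^2/2}. \tag{24}
$$

Next, compute $\mathbb E[(1-Q)Q_T]$ by inserting $(1-q^2)Q_T(H)$ in Eq. (13) and integrating over $x,\theta$. Fix the integration variables. The conditioned $H$ differs from $E1_4\oplus H^{(n-2)}$ by a matrix of rank at most 8. The entries of this matrix are $\varepsilon$ times constants or Gaussians of bounded variance.

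Its trace norm is $O(n^{1/4})$ outside an event of probability $e^{-cn^{3/2}}$. That event is negligible even with the weight $\det^2\mathcal H$, by Cauchy–Schwarz and $\mathbb E\det^4\mathcal H\le e^{Cn\ln n}$. Off the event, Eq. (23) gives $Q_T(H)\ge Q(H^{(n-2)})-o(1)$.

It remains to bound $\mathbb E[\det^2\mathcal H\;Q(H^{(n-2)})]$ from below. Apply Eq. (13) again, now to $H^{(n-2)}$ at a second energy $x_2$. Insert $q^2$ and the nonnegative invariant weight $\mathbb E_\Xi\det^2\mathcal H$.

This second conditioning singles out four sites of $H^{(n-2)}$ and leaves the bulk $H^{(n-4)}$. The resulting product of determinants is the one in part (ii) of the Lemma. For $x_2\ne x$, Eq. (17) shows that the integrand, divided by $\varepsilon^4d_{n-2}^2$, tends to $q^2\Upsilon$ times the limiting integrand of Sec. II D. Fatou's lemma gives

$$
\liminf_n\frac{\mathbb E[\det^2\mathcal H\;Q(H^{(n-2)})]}{\varepsilon^4d_{n-2}^2}\ge\Upsilon\,\mathcal Q(\lambda).
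$$

A second use of Fatou's lemma, in the first set of variables, gives $\liminf\mathbb E[(1-Q)Q_T]\ge(1-\mathcal Q)\mathcal Q$. Since $Q^2\le Q_T-(1-Q)Q_T$, Eq. (24) implies

$$
\limsup_n\mathbb EQ^2\le\mathcal Q^2+C\delta+e^{-T^2\delta^2/2}.
$$

Letting $T\to\infty$ and then $\delta\to0$ proves that $Q\to\mathcal Q(\lambda)$ in mean square.

For uniformity in $\varepsilon$, pass to a subsequence on which $n\varepsilon^2$ converges in $[0,\infty]$. Only the endpoints remain. The variance profile has constant row sums, so $H/\sqrt{n(1+\varepsilon^2)}$ obeys the semicircle law along any such sequence.

If $n\varepsilon^2\to0$, Eq. (7) gives $\mathbb EQ\to1$; at $\varepsilon=0$, $Q=1$ exactly. If $n\varepsilon^2\to\infty$, then $\gamma_n\ge\varepsilon^2(n\delta-1)\to\infty$ whenever $E^2\le4n(1+\varepsilon^2)(1-\delta)$, so $\mathbb EQ\to0$. Together with $0\le Q\le1$ and Eq. (8), this proves Theorem 1(c). ∎

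## III. Dynamical response of a deformed SC matrix

Consider the initial states $|\Psi_\omega\rangle=\cos\omega\,|i\rangle+\sin\omega\,|i'\rangle$ of Ref. [3], for which $\langle\mathsf J\rangle=\sin2\omega$. Their survival probability has the time average $\overline R=\sum_k|\langle\Phi_k|\Psi_\omega\rangle|^4$.

Conjugating $H$ by a Haar-distributed sector rotation preserves its law and every $q_k$. It makes the two sector components of each $\Phi_k$ independent and uniform on their spheres. The fourth moment of the overlap is then $3(1+q_k\sin2\omega)^2/N^2+O(N^{-3})$. Using $\sum_kq_k=\operatorname{Tr}\mathsf J=0$, we obtain

$$
\mathbb E\,\overline R=\frac{3\,[1+\mathcal Q(\lambda)\sin^22\omega+o(1)]}{N}. \tag{25}
$$

At $\lambda=0$ this is the value found in Ref. [3].

The same average gives the long-time transfer probability between mirror sites. Since $3p_+^2+3p_-^2-2p_+p_-=1+2q^2$,

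$$
\mathbb E\sum_k\Phi_k(i)^2\Phi_k(i')^2=\frac{1+2\mathcal Q(\lambda)+o(1)}{N}. \tag{26}
$$

The threefold enhancement due to centrosymmetry therefore disappears on the scale $\varepsilon\sim N^{-1/2}$. Both formulas hold uniformly in $\varepsilon$.

## IV. Equilibration in the deformed SC ensemble

Let $\Psi\in\mathbb C^N$ be a unit vector and $\mathsf O$ a Hermitian operator with $\|\mathsf O\|\le1$, both chosen independently of $H$. Write $c_k=\langle\Phi_k|\Psi\rangle$ and $\langle\mathsf J\rangle=\langle\Psi|\mathsf J|\Psi\rangle$. The infinite-time average of $\mathsf O(t)=\langle\Psi(t)|\mathsf O|\Psi(t)\rangle$ is the diagonal-ensemble value $\langle\mathsf O\rangle_{\rm DE}=\sum_k|c_k|^2\mathsf O_{kk}$.

The energy of $\Psi$ is $O(1)$, while the bandwidth is of order $\sqrt N$. The relevant thermal ensembles are therefore at infinite temperature. They are $1/N$ without the parity constraint and $(1+\langle\mathsf J\rangle\mathsf J)/N$ with it.

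**Theorem 2.** Let $\Delta=\langle\mathsf O\rangle_{\rm DE}-\operatorname{tr}\mathsf O-Q(H)\langle\mathsf J\rangle\operatorname{tr}(\mathsf{OJ})$. With an absolute constant $C$, for all $N$ and $\varepsilon\in[0,1]$,

$$
|\mathbb E\Delta|\le\frac CN,\qquad \mathbb E\Delta^2\le\frac CN,\qquad \mathbb E\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}|\mathsf O(t)-\langle\mathsf O\rangle_{\rm DE}|^2dt\le\frac CN . \tag{27}
$$

Consequently Eq. (1) holds in mean square, uniformly in $\varepsilon$, $\Psi$ and $\mathsf O$.

*Proof.* Average over a Haar sector rotation at fixed $H$. For a real unit vector $\Phi$ with sector weights $p_\pm$, and real symmetric $X,Y$, the moments of the sphere give

$$
\mathbb E\,\Phi^TX\Phi=\operatorname{tr}X+q\operatorname{tr}(X\mathsf J),
$$

$$
\begin{aligned}
\operatorname{Cov}(\Phi^TX\Phi,\Phi^TY\Phi)={}&\sum_\pm\frac{2p_\pm^2}{n(n+2)}\Big[\operatorname{Tr}X_{\pm\pm}Y_{\pm\pm}-\frac{\operatorname{Tr}X_{\pm\pm}\operatorname{Tr}Y_{\pm\pm}}n\Big]\\
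&+\frac{4p_+p_-}{n^2}\operatorname{Tr}X_{+-}Y_{-+}.
\end{aligned}
$$

The covariance is at most $CN^{-2}\|X\|_1\|Y\|$ in absolute value.

Write $\mathsf O_{kk}=\operatorname{tr}\mathsf O+q_k\operatorname{tr}(\mathsf{OJ})+\delta_k$ and $\bar{\mathsf J}=\sum_kq_k|\Phi_k\rangle\langle\Phi_k|$. Then

$$
\Delta=\sum_k|c_k|^2\delta_k+\operatorname{tr}(\mathsf{OJ})\big[\langle\Psi|\bar{\mathsf J}|\Psi\rangle-Q\langle\mathsf J\rangle\big].
$$

Each $\delta_k$ is centered. Concentration on spheres gives $\mathbb E\delta_k^4\le C/N^2$ and $\mathbb E|c_k|^4\le C/N^2$. By the Jensen and Cauchy–Schwarz inequalities, the first sum has mean square at most $\sum_k\mathbb E|c_k|^2\delta_k^2\le C/N$. The covariance bound, with $X=\operatorname{Re}|\Psi\rangle\langle\Psi|$ and $Y=\operatorname{Re}\mathsf O$, shows that its mean is $O(1/N)$.

For the second term, rotate $\Psi$ instead of $H$ and treat its real and imaginary parts separately. We have $\|\bar{\mathsf J}\|\le1$, $\operatorname{tr}\bar{\mathsf J}=0$ and $\operatorname{tr}(\bar{\mathsf J}\mathsf J)=Q$. The bracket thus has mean zero and variance at most $C/N$.

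Finally, the eigenvalues have a joint density, so their gaps are almost surely distinct. As in Ref. [18], the temporal variance equals $\sum_{k\ne l}|c_k|^2|c_l|^2|\mathsf O_{kl}|^2\le\sum_k|c_k|^4$, whose mean is at most $C/N$. Theorem 1(c) then gives Eq. (1). ∎

The equilibrium values are therefore those of the density matrix

$$
\hat\rho_{\rm eq}=\frac{1+\mathcal Q(\lambda)\langle\mathsf J\rangle\,\mathsf J}{N}. \tag{28}
$$

The unconstrained Gibbs ensemble describes all states and observables if and only if $N\varepsilon^2\to\infty$. The ensemble with conserved parity does so if and only if $N\varepsilon^2\to0$. In the critical window both fail by an amount of order one, as $\mathsf O=\mathsf J$ shows.

Equation (28) also identifies which observables remember the initial state. Reference [3] associated this memory with commutation with $\mathsf J$, but the leading-order criterion is the overlap $\operatorname{tr}(\mathsf{OJ})$. The three observables studied there have $\operatorname{Tr}(\mathsf{OJ})=0,-2,4$. By Eq. (27), their mean equilibrium values depend on the state only at order $1/N$. In contrast, for $N=2^L$ the operator $(\mathsf J+\sigma_1^z)/\sqrt2$ does not commute with $\mathsf J$, yet it retains the memory $\mathcal Q\langle\mathsf J\rangle/\sqrt2$.

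## V. Discussion

We have determined the equilibrium of the deformed SC ensemble for all coupling strengths, from exact symmetry to the GOE. A single self-averaging number, the mean squared eigenstate parity, controls the equilibrium values and the survival and transfer probabilities. Its dependence on $N\varepsilon^2$ follows from the exact parity distribution in Eq. (5). The loss of memory is nonanalytic at weak coupling, $1-\mathcal Q\propto\varepsilon\sqrt N$, and a residual memory $1/(N\varepsilon^2)$ persists in the strong-coupling tail of the crossover.

The proofs require Gaussian entries and two sectors of equal size, with initial states independent of the Hamiltonian. They give no rate for the convergence of $Q(H)$ to $\mathcal Q$. Non-Gaussian ensembles, and the time course of the relaxation toward Eq. (28) in the critical window, are left for future work.
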